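\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{eje}[teor]{Example}
\newtheorem{notas}[teor]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\des}{\displaystyle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Convergence, intermittency and thresholds in parabolic PDEs]{Convergence, intermittency and thresholds in non-autonomous scalar dissipative parabolic PDEs over a compact base flow}
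\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A family of dissipative scalar parabolic PDEs on a bounded domain of any dimension, driven by an arbitrary compact flow, is studied without structural or nondegeneracy conditions on the nonlinear term. For almost every base point with respect to any ergodic measure, all the solutions are classified. Outside a nowhere dense set of threshold initial data, contained in countably many Lipschitz hypersurfaces, there are only two behaviours. Either the solution converges in density to a linearly stable measurable equilibrium with a uniformly bounded number of branches, or it switches intermittently between exactly two ordered equilibria of this kind, both with null Lyapunov exponent. This carries the convergence theory of Hirsch and of Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak over to ergodic time dependence. Intermittency occurs for some equation if and only if the measure on the base is aperiodic. Examples show that neither convergence in density nor the null exceptional set in the base can be avoided.
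\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}\noindent
In this paper we describe the forwards behaviour of the solutions of a family of scalar parabolic PDEs whose time variation is driven by a continuous flow $(P,\sigma,\R)$ on a compact metric space. The problems are
\begin{equation*}
\left\{\begin{array}{l} \des\frac{\partial y}{\partial t}=\Delta\,y+f(p{\cdot}t,x,y)\,,\quad t>0\,,\;\,x\in U,\;\,p\in P,\\[.2cm]
By=0\,,\quad t>0\,,\;\,x\in\partial U,
\end{array}\right.
\end{equation*}
where $p{\cdot}t=\sigma_t(p)$, the bounded domain $U$ has arbitrary dimension, and $B$ is a Neumann, Robin or Dirichlet boundary operator. We only assume that $f$ and $\partial f/\partial y$ are continuous and that $y\,f(p,x,y)<0$ for large $|y|$. The solutions then generate a monotone and dissipative skew-product semiflow $\tau$ on $P\times X$, for a space $X$ of continuous functions on $\bar U$. The base may be periodic, almost periodic or chaotic.
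\par
Our starting point is the work of Obaya and Sanz~\cite{obsa}, who take $f=h(p,x)\,y+g(p,x,y)$ with a dissipative term $g$ and describe the attractor in terms of the principal spectrum of the linear part. When the principal Lyapunov exponent of an ergodic measure is positive, they also find the forwards limit of the positive solutions, under a strict sublinearity condition on $g$. When the exponent is null the attractor can be pinched and Li-Yorke chaotic: see~\cite{obsa}, Caraballo et al.~\cite{calaobsa} and Langa et al.~\cite{laos}. Behind these results lies a basic question. What does a typical solution do when $f$ has no special form and null exponents are allowed?
\par
For autonomous and periodic equations the answer is the central result in the theory of monotone dynamical systems. In the autonomous case the typical solution converges to an equilibrium (Hirsch~\cite{hirs}, Pol\'a\v{c}ik~\cite{pola89}). In the periodic case it converges to a linearly stable periodic solution (Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak~\cite{pote92}), whose period is a bounded multiple of that of the equation (Hess and Pol\'a\v{c}ik~\cite{hepo}). Tak\'a\v{c}~\cite{taka} studied the exceptional set by means of Lipschitz hypersurfaces, and recent refinements are due to Wang and Yao~\cite{waya} and Wang et al.~\cite{wayz}. Beyond periodicity this picture breaks down. Shen and Yi~\cite{shyi} proved that linearly stable minimal sets of almost periodic monotone systems are almost automorphic, but generic convergence fails even if almost automorphic limits are accepted. The convergence theorems in the literature that we know of ask for additional structure, such as uniform stability (Jiang and Zhao~\cite{jizh}, Novo et al.~\cite{noos}) or sublinearity (Arnold and Chueshov~\cite{arch}, Chueshov~\cite{chue}).
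\par
We answer the question for every such $f$ and every ergodic measure $\mu$ on $P$. It turns out that, from a statistical point of view, generic convergence can fail in only one way. We show that, for $\mu$-almost every $p$, \emph{every} solution is of one of three types.
\begin{itemize}
\item[(a)] It \emph{converges} in density, that is, outside a set of times of density zero, to a branch of a linearly stable, finite-valued, measurable equilibrium. The convergence is exponential if the upper Lyapunov exponent is negative.
\item[(b)] It is \emph{intermittent} between exactly two such equilibria, which are ordered and consecutive and have null exponent.
\item[(c)] It is a \emph{threshold}: the solutions starting slightly above it converge to one such equilibrium, and those starting slightly below it to another.
\end{itemize}
The thresholds form a nowhere dense set contained in countably many Lipschitz hypersurfaces. Thus, although there may be uncountably many ergodic measures over $\mu$, a typical solution sees at most two. They are extensions of $\mu$ with at most $N$ points on each fiber, and $N$ does not depend on $\mu$.
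\par
Let us outline the contents. Section~\ref{sec-preli} fixes the terminology from ergodic theory. In Section~\ref{sec-setting} we state the hypotheses and study the linear equation satisfied by the difference of two solutions. Its exponential separation, in the sense of Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak~\cite{pote93}, provides a signed distance between solutions which evolves according to a one-dimensional cocycle. This is a two-point version of the cocycle used in~\cite{obsa}.
\par
Section~\ref{sec-measures} orders the ergodic measures over $\mu$ by means of joinings. We prove that the linearly stable ones form at most $N$ chains, and that each unstable one has a stable immediate successor and a stable immediate predecessor. As a consequence, countably many measures suffice to act as barriers for all the solutions at once.
\par
The main result is Theorem~\ref{teor-main} in Section~\ref{sec-main}, which establishes the trichotomy. Theorem~\ref{teor-gap} adds that intermittency, when present, fills the whole gap between the two equilibria, with limit statistics independent of the base point and of the initial datum. In space dimension one the bound of two measures also holds for thresholds. We then return to the equations in~\cite{obsa}. The examples in Section~\ref{sec-examples} show that (b) occurs over every aperiodic ergodic base, that convergence in density cannot be replaced by convergence, and that the trichotomy can fail for particular values of $p$, even over a minimal almost periodic base.

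\section{Basic notions}\label{sec-preli}\noindent
This section gathers the facts from ergodic theory that will be needed. All measures are Borel probability measures, and sets of measures carry the weak topology.
\par
Let $X$ be a separable Banach space and let $\tau_t(p,z)=(p{\cdot}t,u(t,p,z))$, $t\geq 0$, be a continuous skew-product semiflow on $P\times X$. Assume that every semiorbit enters a fixed compact positively invariant set $\K$. Then the invariant measures are concentrated on $\K$ and form a compact metrizable convex set. Each of them has a unique \emph{ergodic decomposition} $m=\int\nu\,d\widehat m(\nu)$, where $\widehat m$ is a measure on the set of ergodic measures. Continuous factor maps preserve ergodic decompositions.
\par
We use the following properties without further mention. Distinct ergodic measures are mutually singular. An invariant measure which is absolutely continuous with respect to an ergodic one coincides with it. A Borel function which is nondecreasing along semiorbits is almost everywhere constant for each ergodic measure.
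\par
The \emph{limit measures} of $(p,z)$ are the limit points, as $T\to\infty$, of the empirical measures $\frac1T\int_0^T\delta_{\tau_t(p,z)}\,dt$. They are invariant. If there is only one, the point is \emph{generic} for it. An ergodic measure is concentrated on its generic points. Given a Borel set $\cA$ of ergodic measures, we say that
\begin{itemize}
\item[-] $(p,z)$ \emph{charges} $\cA$ if $\widehat m(\cA)>0$ for some limit measure $m$ of $(p,z)$;
\item[-] $(p,z)$ is \emph{carried} by $\cA$ if $\widehat m(\cA)=1$ for every limit measure $m$ of $(p,z)$.
\end{itemize}
A countable union of sets which are not charged is not charged. A charged set meets every set which carries the point. To be carried by $\{\nu\}$ is to be generic for $\nu$.
\par
A bounded function $w(t)$ \emph{tends to $0$ in density} if $\frac1T\int_0^T\|w(t)\|\,dt\to 0$. Equivalently, $w(t)\to0$ as $t\to\infty$ outside a set of density zero.
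\par
Fix an ergodic measure $\mu$ on $P$. We write $\cM$ for the compact set of $\tau$-invariant measures which project onto $\mu$, and $\cE$ for the ergodic ones among them. Then $\widehat m(\cE)=1$ for $m\in\cM$. A \emph{full set} is an invariant Borel subset of $P$ of $\mu$-measure one. If $\mu(Z)=1$, the points whose orbit lies in $Z$ at almost all times form a full set. Hence, if a property holds almost everywhere, and it holds at $p$ whenever it holds at an earlier and at a later point of the orbit of $p$, then it holds on a full set.
\par
Each $\nu\in\cE$ has a disintegration $(\nu_p)$, defined on a full set $P(\nu)$, such that
\begin{equation}\label{equiv}
u(t,p,\cdot)_*\,\nu_p=\nu_{p{\cdot}t}\quad\text{for all }p\in P(\nu)\text{ and }t\geq0\,.
\end{equation}
Indeed, as $\sigma_t$ is invertible, any disintegration satisfies this identity almost everywhere for each $t$. By Fubini's theorem, the points $p$ with $u(t-s,p{\cdot}s,\cdot)_*\,\nu_{p{\cdot}s}=\nu_{p{\cdot}t}$ for almost all $s<t$ form a full set. On it we replace $\nu_p$ by the almost everywhere constant value of $u(s,p{\cdot}(-s),\cdot)_*\,\nu_{p{\cdot}(-s)}$, $s>0$. Reducing $P(\nu)$, we also assume that, for every $p\in P(\nu)$ and $\nu_p$-almost every $v$, the point $(p,v)$ lies in $\K$ and is generic for $\nu$.
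\par
The exceptional set in the next lemma does not depend on the initial datum. This is essential in what follows.
\begin{lema}\label{lema-visit}
Let $O\subset P\times X$ be a Borel set whose sections $\{z\mid (p,z)\in O\}$ are open. Then:
\begin{itemize}
\item[(i)] The set $\{m\in\cM\mid m(O)>0\}$ is open in $\cM$.
\item[(ii)] There is a full set of points $p$, all generic for $\mu$, with this property: if $z\in X$ and $m(O)>0$ for a limit measure $m$ of $(p,z)$, then $\tau_t(p,z)\in O$ for arbitrarily large $t$.
\end{itemize}
\end{lema}
\begin{proof}
For $V$ in a countable base of open sets of $X$, the set $\{p\mid\{p\}\times V\subset O\}$ is the complement of the projection of a Borel set, so it is $\mu$-measurable. By inner regularity there are countably many rectangles $A\times V\subset O$, with $A$ compact and $V$ open, which cover $O$ except over a $\mu$-null set. Let $A^i$ be the open $1/i$-neighbourhood of $A$. If $m\in\cM$ and $m(O)>0$, we can choose one of the rectangles and an $i$ with
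\[
m(A^i\times V)>\mu(A^i\setminus A)\,.
\]
The left-hand side is lower semicontinuous in $m$, and for $m\in\cM$ the inequality implies $m(A\times V)>0$. This proves (i). For (ii), take the generic points $p$ which visit each of the sets $A^i\setminus A$ with frequency $\mu(A^i\setminus A)$. They form a full set by Birkhoff's theorem. The inequality then shows that the visits of $\tau_t(p,z)$ to $A\times V$ have positive upper density.
\end{proof}

\section{The setting of the problem and some general results}\label{sec-setting}\noindent
We consider the family of problems, for $p\in P$,
\begin{equation}\label{pde}
\left\{\begin{array}{l} \des\frac{\partial y}{\partial t}=\Delta\,y+f(p{\cdot}t,x,y)\,,\quad t>0\,,\;\,x\in U,\\[.2cm]
By:=\bar\alpha(x)\,y+\kappa\,\des\frac{\partial y}{\partial n}=0\,,\quad t>0\,,\;\,x\in\partial U.
\end{array}\right.
\end{equation}
Here $U\subset\R^d$ is bounded, open and connected, with smooth boundary. Either $\kappa=0$ and $\bar\alpha\equiv1$ (Dirichlet), or $\kappa=1$ and $\bar\alpha\geq0$ is smooth (Neumann and Robin). The following hypotheses on $f:P\times\bar U\times\R\to\R$ are in force throughout:
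\begin{itemize}
\item[(f1)] $f$ and $\partial f/\partial y$ are continuous;
\item[(f2)] there is an $r_*>0$ such that $y\,f(p,x,y)<0$ whenever $|y|\geq r_*$.
\end{itemize}
They are satisfied by the linear-dissipative and purely dissipative problems in~\cite{obsa}.
\par
Let $X=C_0(\bar U)$ in the Dirichlet case and $X=C(\bar U)$ otherwise, with the sup-norm and the pointwise order. We write $v<z$ if $v\leq z$ and $v\neq z$, and $X_R$ for the closed ball of radius $R$. Let $S(t)$ be the heat semigroup for the given boundary condition, and let $e_0>0$ be the first eigenfunction of the Laplacian, with $\|e_0\|=1$. Put
\[
\ell(w)=\int_U w\,e_0\,dx\Big/\int_U e_0^2\,dx\,,\quad\text{so that }\ell(e_0)=1\text{ and }\ell(w)>0\text{ for }w>0\,.
\]
\par
The mild solutions $u(t,p,z)$ of~\eqref{pde} define a continuous skew-product semiflow $\tau$ on $P\times X$. By comparison with spatially constant functions, $P\times X_R$ is positively invariant for $R\geq r_*$, and every semiorbit enters $P\times X_{r_*+1}$. By parabolic smoothing,
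\[
\K:=\overline{\tau_1(P\times X_{r_*+1})}
\]
is compact. It is positively invariant and every semiorbit enters it, so Section~\ref{sec-preli} applies. Let $Q\subset X$ be the projection of $\K$. On the compact set $Q$ the metric $\ell(|z-v|)$ is uniformly equivalent to the norm. Therefore the pseudometric
\[
\dd_p(v,z):=\limsup_{T\to\infty}\frac1T\int_0^T\ell\big(|u(t,p,z)-u(t,p,v)|\big)\,dt
\]
vanishes exactly when $u(t,p,z)-u(t,p,v)$ tends to $0$ in density. For an invariant measure $m$ set $L(m)=\int\ell(z)\,dm(p,z)$. If $(p,v)$ and $(p,z)$ are generic for $\eta$ and $\nu$, and $u(t,p,v)\leq u(t,p,z)$ for large $t$, then
\begin{equation}\label{dL}
\dd_p(v,z)=L(\nu)-L(\eta)\,.
\end{equation}

\subsection{The linear equations: separation, signed distance and Lyapunov exponents}
The \emph{pair semiflow} on $P\times X\times X$ sends $\xi=(p,v,z)$ to $\xi{\cdot}t=(p{\cdot}t,u(t,p,v),u(t,p,z))$. Its semiorbits enter the compact set $\K^{(2)}=\{(p,v,z)\mid (p,v),(p,z)\in\K\}$. The diagonal $\Diag=\{v=z\}$ is positively invariant. Let $\Phi(t,\xi)$ be the solution operator of $w_t=\Delta w+a_\xi(t,x)\,w$, $Bw=0$, where
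\[
a_\xi(t,x)=\int_0^1\frac{\partial f}{\partial y}\big(p{\cdot}t,x,(1-s)\,u(t,p,v)(x)+s\,u(t,p,z)(x)\big)\,ds\,.
\]
These operators are positive, $\Phi(t,\xi)\,w$ is continuous in $(t,\xi,w)$, and
\begin{equation}\label{secant}
\Phi(t+s,\xi)=\Phi(t,\xi{\cdot}s)\,\Phi(s,\xi)\,,\qquad u(t,p,z)-u(t,p,v)=\Phi(t,\xi)\,(z-v)\,.
\end{equation}
\begin{lema}\label{lema-focus}
Given $R\geq r_*$ there is a $K>1$ such that, for $\xi\in P\times X_R\times X_R$, we have $\|\Phi(t,\xi)\|\leq K$ for $0\leq t\leq 2$ and
\begin{equation}\label{focus}
K^{-1}\ell(w)\,e_0\leq\Phi(t,\xi)\,w\leq K\,\ell(w)\,e_0\quad\text{for }w\geq0\,,\;1\leq t\leq2\,.
\end{equation}
\end{lema}
\begin{proof}
If $|a_\xi|\leq k$, then $e^{-kt}S(t)\,w\leq\Phi(t,\xi)\,w\leq e^{kt}S(t)\,w$ for $w\geq0$. The kernel of $S(1)$ lies between two positive multiples of $e_0(x)\,e_0(x')$. For Neumann or Robin conditions this holds because both functions are continuous and positive on $\bar U\times\bar U$. For Dirichlet conditions it is the intrinsic ultracontractivity of smooth bounded domains (Davies and Simon~\cite{dasi}). It remains to write $S(t)=S(t-1)\,S(1)$ and to recall that $e_0$ is an eigenfunction.
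\end{proof}
The next result is a form of the exponential separation in~\cite{pote93}. We include the classical proof by contraction of oscillations; compare H\'uska et al.~\cite{hups}.
\begin{prop}\label{prop-sep}
There are linear functionals $\ell_\xi$ on $X$, with $\ell_\xi(e_0)=1$ and $\ell_\xi(w)$ continuous in $(\xi,w)$, and a continuous positive multiplicative cocycle $c(t,\xi)$, such that
\begin{equation}\label{cocycle}
\ell_{\xi{\cdot}t}(\Phi(t,\xi)\,w)=c(t,\xi)\,\ell_\xi(w)\,,\quad t\geq0\,,\;w\in X.
\end{equation}
Put $\varphi(\xi)=\ln c(1,\xi)$. For $R\geq r_*$ there are $M,\delta>0$ such that, for $\xi\in P\times X_R\times X_R$ and $t\geq0$:
\begin{itemize}
\item[(i)] $K^{-2}\ell(w)\leq\ell_\xi(w)\leq K^2\ell(w)$ for $w\geq0$;
\item[(ii)] if $\ell_\xi(w)>0$, then $\Phi(s,\xi)\,w>0$ for all large $s$;
\item[(iii)] $M^{-1}c(t,\xi)\leq\|\Phi(t,\xi)\|\leq M\,c(t,\xi)$;
\item[(iv)] if $\ell_\xi(w)=0$, then $\|\Phi(t,\xi)\,w\|\leq M\,e^{-\delta t}\,c(t,\xi)\,\|w\|$;
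\item[(v)] $\big|\ln c(t,\xi)-\int_0^t\varphi(\xi{\cdot}s)\,ds\big|\leq M$.
\end{itemize}
\end{prop}
\begin{proof}
Write $e_n=\Phi(n,\xi)\,e_0$ and $w_n=\Phi(n,\xi)\,w$. For $n\geq1$ let $I_n=[\alpha_n,\beta_n]$ be the smallest interval with $\alpha_ne_n\leq w_n\leq\beta_ne_n$. By~\eqref{focus}, $|\alpha_1|,|\beta_1|\leq K^2\ell(|w|)$, and $\alpha_1\geq K^{-2}\ell(w)$ if $w\geq0$. Also by~\eqref{focus},
\[
\Phi(1,\xi{\cdot}n)\,w'\geq K^{-2}\,\frac{\ell(w')}{\ell(e_n)}\,e_{n+1}\quad\text{for }w'\geq0\,.
\]
Taking $w'=w_n-\alpha_ne_n$ and $w'=\beta_ne_n-w_n$, we see that $I_{n+1}\subset I_n$ and $|I_{n+1}|\leq(1-K^{-2})\,|I_n|$. Define $\ell_\xi(w)$ as the common point of these intervals, and $e^{-\delta}=1-K^{-2}$. By positivity, for a constant $C$ depending only on $R$,
\begin{equation}\label{osc}
|\Phi(t,\xi)\,w-\ell_\xi(w)\,\Phi(t,\xi)\,e_0|\leq C\,e^{-\delta t}\,\|w\|\,\Phi(t,\xi)\,e_0\,,\quad t\geq1\,.
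\end{equation}
Thus $\ell_\xi(w)=\lim_{t\to\infty}\ell(\Phi(t,\xi)\,w)/\ell(\Phi(t,\xi)\,e_0)$, uniformly on bounded sets. This formula gives linearity and continuity. It also gives~\eqref{cocycle} with $c(t,\xi)=\ell_{\xi{\cdot}t}(\Phi(t,\xi)\,e_0)$, and hence the cocycle identity. Properties (i) and (ii) are now clear.
\par
By~\eqref{focus}, $K^{-1}\leq c(t,\xi)\leq K$ for $t\in[1,2]$, so $K^{-2}\leq c(t,\xi)\leq K^2$ for $t\in[0,1]$. For $t\geq1$ the function $\Phi(t,\xi)\,e_0$ lies between $K^{-1}\rho\,e_0$ and $K\rho\,e_0$ for some $\rho>0$, so that $\Phi(t,\xi)\,e_0\leq K^2c(t,\xi)\,e_0$. Together with~\eqref{osc} and (i), this proves (iii) and (iv). Finally, $\int_0^t\varphi(\xi{\cdot}s)\,ds=\int_t^{t+1}\ln c(s,\xi)\,ds-\int_0^1\ln c(s,\xi)\,ds$, which yields (v).
\end{proof}
Unless otherwise stated, $M$ and $\delta$ are the constants for $R=r_*+1$. We define the \emph{signed distance} $D(\xi)=\ell_\xi(z-v)$ for $\xi=(p,v,z)$. It is continuous and
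\begin{equation}\label{D}
D(\xi{\cdot}t)=c(t,\xi)\,D(\xi)\,.
\end{equation}
By (i) and (ii), $D(\xi)>0$ if and only if $u(t,p,v)<u(t,p,z)$ for some $t$, and then for all large $t$. In this case we write $v\lhd_p z$. Likewise $D(\xi)<0$ means $z\lhd_pv$. The relation $\lhd_p$ is transitive and open in $X\times X$, and it is implied by $<$.
\par
We identify $(p,v)$ with $(p,v,v)$ and put $\lambda(m)=\int\varphi\,dm$ for a $\tau$-invariant measure $m$. If $(p,v)$ is generic for an ergodic measure $\nu$, then $\frac1t\ln\|\Phi(t,(p,v,v))\|\to\lambda(\nu)$ by (iii) and (v). So $\lambda(\nu)$ is the \emph{upper Lyapunov exponent} of the linearized equations for $\nu$. The following lemma says that two ordered solutions cannot spend a positive fraction of the time together in an unstable regime.
\begin{lema}\label{lema-pair}
{\rm(i)} If $\pi$ is invariant for the pair semiflow, then $\int_{\{D\neq0\}}\varphi\,d\pi=0$.
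\par
{\rm(ii)} If $v\lhd_pz$, then every limit measure $\pi$ of $(p,v,z)$ is concentrated on the ordered pairs $\{v'\leq z'\}$ and satisfies $\int_{\Diag}\varphi\,d\pi\leq0$.
\end{lema}
\begin{proof}
(i) On the invariant set $\{D\neq0\}$ put $\psi_n=\max(\ln|D|,-n)$, which is bounded on $\K^{(2)}$. The function $\psi_n(\xi{\cdot}1)-\psi_n(\xi)$ has zero integral over this set. By~\eqref{D} it is dominated by $|\varphi|$ and tends to $\varphi$ as $n\to\infty$.
\par
(ii) The ordered pairs form a closed set in which the semiorbit of $\xi=(p,v,z)$ eventually stays. On this set $D$ vanishes only on $\Diag$. By~\eqref{D}, $c(t,\xi)$ is bounded above, so $\int\varphi\,d\pi\leq0$ by Proposition~\ref{prop-sep}~(v). Now apply (i).
\end{proof}
For $\alpha\in\R$ consider the closed set
\[
G(\alpha)=\Big\{(p,v)\in\K\;\Big|\;\int_0^t\varphi(\tau_s(p,v))\,ds\leq\alpha\,t\text{ for all }t\geq0\Big\}.
\]
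The first part of the next result is a version of the lemma of Pliss~\cite{plis}.
\begin{lema}\label{lema-local}
{\rm(i)} If $\nu$ is ergodic and $\lambda(\nu)<\alpha$, then
\[
\nu(G(\alpha))\geq\frac{\alpha-\lambda(\nu)}{|\alpha|+\max_{\K}|\varphi|}\,.
\]
{\rm(ii)} For each $\varepsilon>0$ there is an $r(\varepsilon)>0$ with the following property. Let $(p,v)\in G(\alpha)$, $(p,z)\in\K$ and $\|z-v\|<r(\varepsilon)$. Assume either that $\alpha\leq-2\varepsilon$, or that $\alpha\leq\delta-2\varepsilon$ and $D(p,v,z)=0$. Then $\|u(t,p,z)-u(t,p,v)\|\to0$ as $t\to\infty$.
\end{lema}
\begin{proof}
(i) Let $(p,v)\in\K$ be generic for $\nu$. Put $J(t)=\int_0^t(\varphi(\tau_s(p,v))-\alpha)\,ds$ and $J^*(t)=\max_{s\geq t}J(s)$. Then $J^*(t)/t\to\lambda(\nu)-\alpha$. The function $J^*$ has Lipschitz constant $|\alpha|+\max_\K|\varphi|$, and it is locally constant where $J<J^*$. So the lower density of $\{J=J^*\}$ is at least the stated bound. At these times $\tau_t(p,v)$ lies in the closed set $G(\alpha)$, and the claim follows.
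\par
(ii) Choose $\rho>0$ so that $|\varphi(q,v',z')-\varphi(q,v',v')|\leq\varepsilon$ on $\K^{(2)}$ whenever $\|z'-v'\|\leq\rho$. As long as the two solutions stay within distance $\rho$, we have $c(t,(p,v,z))\leq e^Me^{(\alpha+\varepsilon)t}$. By Proposition~\ref{prop-sep}~(iii) in the first case, and (iv) in the second, their distance is then at most $Me^Me^{-\varepsilon t}\|z-v\|$. If $r(\varepsilon)=\rho/(1+Me^M)$, the distance never reaches $\rho$ and the estimate holds for all $t\geq0$.
\end{proof}

\section{Stable and unstable ergodic measures over a compact base flow}\label{sec-measures}\noindent
In this section we fix an ergodic measure $\mu$ on $P$ and study the order structure of $\cE$. We split it into the \emph{linearly stable} and the \emph{unstable} measures,
\[
\cS=\{\nu\in\cE\mid\lambda(\nu)\leq0\}\,,\qquad\cU=\{\nu\in\cE\mid\lambda(\nu)>0\}\,.
\]
\par
A \emph{joining} of $m,m'\in\cM$ is an invariant measure $\pi$ of the pair semiflow under which $(p,v)$ has law $m$ and $(p,z)$ has law $m'$. For $\eta,\nu\in\cE$ the relative product $\eta\otimes\nu$, with fiber measures $\eta_p\times\nu_p$, is a joining by~\eqref{equiv}. If $\eta\neq\nu$, every joining of them gives measure zero to $\Diag$, since they are mutually singular. A joining is \emph{ordered} if it is concentrated on $\{v\leq z\}$, and then
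\begin{equation}\label{joinL}
\int\ell(|z-v|)\,d\pi=L(m')-L(m)\,.
\end{equation}
In particular, an ordered joining of a measure with itself is concentrated on $\Diag$.
\par
For $\eta,\nu\in\cE$ we write $\eta\preceq\nu$ if they have an ordered joining, and $\eta\prec\nu$ if moreover $\eta\neq\nu$. By~\eqref{joinL}, $\eta\prec\nu$ implies $L(\eta)<L(\nu)$. The relation is transitive: glue two ordered joinings over their common marginal, forget the middle coordinate and take a limit of time averages. So $\preceq$ is a partial order. We abbreviate $\{\nu\in\cE\mid\nu\succ\eta\}$ to $\{\succ\eta\}$, and similarly for the other symbols. Each statement below has a symmetric version, with the same proof, in which the orders are reversed.
\par
For $\eta\in\cE$ define
\[
O^\pm_\eta=\big\{(p,z)\in P(\eta)\times X\;\big|\;\eta_p(\{v\mid\pm D(p,v,z)>0\})>0\big\}.
\]
These sets are Borel. As $\lhd_p$ is open, a point $(p,z)\in P(\eta)\times X$ is in $O^+_\eta$ exactly when $v\lhd_pz$ for some $v\in\supp\eta_p$. Hence the sections are open. Moreover, $v$ can be chosen with $(p,v)$ generic for $\eta$.
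\begin{lema}\label{lema-open}
Let $\eta,\nu\in\cE$. If $\eta\prec\nu$, then $\nu(O^+_\eta)=\eta(O^-_\nu)=1$. Otherwise both numbers are zero. In consequence, $\{\succ\eta\}$ and $\{\prec\eta\}$ are open in $\cE$.
\end{lema}
\begin{proof}
Let $\eta\prec\nu$. Almost every $(p,v,z)$ for an ordered joining satisfies $v<z$, $v\in\supp\eta_p$ and $z\in\supp\nu_p$. This gives the first assertion. Conversely, if one of the two numbers is positive, then $(\eta\otimes\nu)(\{D>0\})>0$. The normalized restriction $\pi$ of $\eta\otimes\nu$ to this invariant set is invariant. Its marginals are absolutely continuous with respect to $\eta$ and $\nu$, so they equal $\eta$ and $\nu$. Every semiorbit in $\{D>0\}$ eventually stays in $\{v<z\}$, so $\pi(\{v<z\})=1$ and $\eta\prec\nu$. Openness follows from Lemma~\ref{lema-visit}~(i).
\end{proof}
For $\eta=\nu$ the lemma says that the fibers of an ergodic measure are unordered; compare Chueshov and Scheutzow~\cite{chsc}. We now pass from the order of solutions to the order of measures, and back.
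\begin{lema}\label{lema-comp}
Let $\cA,\cB\subset\cE$ be Borel sets, let $(p,v)$ be carried by $\cA$ and let $v\lhd_pz$. Then $(p,z)$ is carried by $\cB$ in each of these cases:
\begin{itemize}
\item[(i)] $\{\succeq\eta\}\subset\cB$ for every $\eta\in\cA$;
\item[(ii)] $\cA\subset\cU$ and $\{\succ\eta\}\subset\cB$ for every $\eta\in\cA$.
\end{itemize}
\end{lema}
\begin{proof}
A limit measure $m$ of $(p,z)$ is the second marginal of a limit measure $\pi$ of $(p,v,z)$. Almost every ergodic component of $\pi$ is an ordered joining of some $\eta\in\cA$ and some $\nu\in\cE$, and the law of $\nu$ is $\widehat m$. This proves (i). A component is concentrated on $\Diag$ if $\nu=\eta$, and gives it measure zero otherwise. So $\int_\Diag\varphi\,d\pi$ is the integral of $\lambda(\eta)$ over the components with $\nu=\eta$. If $\cA\subset\cU$, Lemma~\ref{lema-pair}~(ii) forces these components to form a null set, which proves (ii).
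\end{proof}
\begin{prop}\label{prop-barrier}
For each $\eta\in\cE$ there is a full set of points $p$ with the following property. If $z\in X$ and $(p,z)$ charges $\{\succ\eta\}$, then $v\lhd_pz$ for some $v\in\supp\eta_p$, and $(p,z)$ is carried by $\{\succeq\eta\}$. If besides $\eta\in\cU$, it is carried by $\{\succ\eta\}$.
\end{prop}
\begin{proof}
Take the full set given by Lemma~\ref{lema-visit}~(ii) for $O^+_\eta$. By Lemma~\ref{lema-open}, $m(O^+_\eta)>0$ for some limit measure $m$ of $(p,z)$, so $\tau_t(p,z)\in O^+_\eta$ for some $t$. By~\eqref{equiv} and~\eqref{D}, also $(p,z)\in O^+_\eta$. Hence $v\lhd_pz$ for some $v\in\supp\eta_p$ with $(p,v)$ generic for $\eta$. Apply Lemma~\ref{lema-comp} with $\cA=\{\eta\}$.
\end{proof}
It is known that negative fiber exponents produce finitely supported fiber measures: see Le Jan~\cite{leja} and Ruelle and Wilkinson~\cite{ruwi}. In the present setting null exponents are also admissible, and there is a uniform bound, which plays the role of the bound on stable periods in~\cite{hepo}.
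\begin{teor}\label{teor-finite}
There is an integer $N$, independent of $\mu$, with these properties.
\begin{itemize}
\item[(i)] For each $\nu\in\cS$ there is an $n(\nu)\leq N$ such that $\nu_p$ is equidistributed on $n(\nu)$ points for every $p$ in a full set.
\item[(ii)] If $\nu_1,\ldots,\nu_k\in\cS$ are pairwise incomparable, then $\sum_i n(\nu_i)\leq N$.
\item[(iii)] $\cS$ is the union of at most $N$ totally ordered sets.
\end{itemize}
\end{teor}
\begin{proof}
Put $G=G(\delta/3)$, $r=r(\delta/3)$ and $\theta=\delta/(\delta+3\max_\K|\varphi|)$. By Lemma~\ref{lema-local}~(i), $\nu(G)\geq\theta$ for $\nu\in\cS$. Let $N_0$ be the largest number of points in $Q$ with mutual distances at least $r$.
\par
Take $\nu_1,\ldots,\nu_k$ as in (ii), where $k=1$ is allowed. By Lemma~\ref{lema-open}, $D=0$ almost everywhere for $\nu_i\otimes\nu_j$, for all $i$ and $j$. By Lemma~\ref{lema-local}~(ii), for almost every $(p,v,z)$ with $(p,v)\in G$ and $\|z-v\|<r$ the two solutions are asymptotic. Poincar\'e's recurrence theorem then gives $v=z$. In other words, for $\nu_i$-almost every $(p,v)\in G$,
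\begin{equation}\label{isolated}
(\nu_j)_p\big(\{z\mid0<\|z-v\|<r\}\big)=0\,,\quad1\leq j\leq k\,.
\end{equation}
Since $v\in\supp(\nu_i)_p$ almost surely, such a $v$ is an atom of $(\nu_i)_p$. The function $(p,v)\mapsto(\nu_i)_p(\{v\})$ is nondecreasing along semiorbits by~\eqref{equiv}, so it is $\nu_i$-almost everywhere constant. The constant is positive because $\nu_i(G)>0$. Hence $(\nu_i)_p$ is equidistributed on a fixed number $n(\nu_i)$ of points for almost every $p$. If this holds at two points of an orbit, it holds between them, so it holds on a full set.
\par
By mutual singularity, the sets of atoms of the measures $(\nu_i)_p$ are disjoint for almost every $p$. By~\eqref{isolated}, at most $N_0$ of all these atoms $v$ satisfy $(p,v)\in G$. Integrating in $p$, we get $\sum_in(\nu_i)\,\nu_i(G)\leq N_0$. This proves (i) and (ii) with $N$ the integer part of $N_0/\theta$. Finally, Dilworth's theorem~\cite{dilw} states that a partially ordered set, finite or not, with no $N+1$ pairwise incomparable elements is a union of $N$ totally ordered sets.
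\end{proof}
\begin{lema}\label{lema-neutral}
Let $\nu,\nu_k\in\cE$, with each $\nu_k$ comparable with $\nu$ and different from it. If $L(\nu_k)\to L(\nu)$, then $\nu_k\to\nu$ and $\lambda(\nu)=0$.
\end{lema}
\begin{proof}
Let $\pi_k$ be the corresponding ordered joinings. By~\eqref{joinL}, each limit point of $(\pi_k)$ is concentrated on $\Diag$, and it has $\nu$ as a marginal. So $\pi_k$ converges to the copy of $\nu$ on $\Diag$. Hence $\nu_k\to\nu$ and $\int\varphi\,d\pi_k\to\lambda(\nu)$. Since $\pi_k(\{D>0\})=1$, these integrals vanish by Lemma~\ref{lema-pair}~(i).
\end{proof}
The set $\cS$ can be uncountable, as happens in some linear-dissipative problems. The next result represents all its elements over one full set.
\begin{prop}\label{prop-versions}
There are a countable set $\cS_0\subset\cS$ and a full set $P_1$ such that:
\begin{itemize}
\item[(i)] For each $\nu\in\cS\setminus\cS_0$ there are an increasing sequence $(\nu^-_k)$ and a decreasing sequence $(\nu^+_k)$ in $\cS_0$ with $\nu_k^-\prec\nu\prec\nu_k^+$ and $\nu_k^\pm\to\nu$. Besides, $\lambda(\nu)=0$.
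\item[(ii)] Each $\nu\in\cS$ has a disintegration defined on $P_1$ whose supports $E_\nu(p)=\supp\nu_p$ have at most $N$ points and satisfy
\[
u(t,p,E_\nu(p))=E_\nu(p{\cdot}t)\,,\quad p\in P_1\,,\;t\geq0\,.
\]
The point $(p,v)$ is generic for $\nu$ for all $p\in P_1$ and $v\in E_\nu(p)$.
\item[(iii)] For $\nu\in\cS\setminus\cS_0$ and $p\in P_1$, each point of $E_{\nu_k^-}(p)$ lies below a point of $E_\nu(p)$.
\end{itemize}
\end{prop}
\begin{proof}
The function $L$ embeds each of the chains in Theorem~\ref{teor-finite}~(iii) into $\R$, preserving the order. In each image take a countable dense subset, and add the countably many points which are isolated from at least one side. Let $\cS_0$ be the set of measures so obtained. Then (i) follows from Lemma~\ref{lema-neutral}. We fix the sequences $(\nu_k^\pm)$ once and for all.
\par
For measures on $Q$, write $\beta\leq\beta'$ if they have a coupling concentrated on $\{v\leq z\}$. This relation is closed. If both measures are finitely supported, it implies that each atom of $\beta$ lies below an atom of $\beta'$, and each atom of $\beta'$ lies above an atom of $\beta$. If $\eta\preceq\eta'$, then $\eta_p\leq\eta'_p$ for almost every $p$, and this property passes from $p$ to $p{\cdot}t$ for $t\geq0$. So there is a full set $P_1$ on which it holds for all such pairs in $\cS_0$. We take $P_1$ inside $P(\eta)$ and inside the full set of Theorem~\ref{teor-finite}~(i), for every $\eta\in\cS_0$. This gives (ii) for $\cS_0$.
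\par
Let $\nu\in\cS\setminus\cS_0$ and $p\in P_1$. The sequence $((\nu_k^-)_p)_k$ is increasing. It is a Cauchy sequence for the Wasserstein distance associated with $\ell(|z-v|)$, because the integrals of $\ell$ are increasing and bounded. Define $\nu_p$ as its limit. This is a disintegration of $\lim_k\nu_k^-=\nu$ which satisfies~\eqref{equiv} on $P_1$, and $\nu_p$ is supported on at most $N$ points. Moreover $(\nu_k^-)_p\leq\nu_p\leq(\nu_k^+)_p$, which gives (iii). If $v\in E_\nu(p)$, there are $v_k^\pm\in E_{\nu_k^\pm}(p)$ with $v_k^-\leq v\leq v_k^+$. By~\eqref{dL},
\[
\dd_p(v_k^-,v)\leq\dd_p(v_k^-,v_k^+)=L(\nu_k^+)-L(\nu_k^-)\to0\,.
\]
Since $(p,v_k^-)$ is generic for $\nu_k^-$ and $\nu_k^-\to\nu$, the uniform continuity of test functions on $\K$ shows that $(p,v)$ is generic for $\nu$.
\end{proof}
We call $E_\nu$ the \emph{finite-valued equilibrium} of $\nu$, and the solutions $u(t,p,v)$ with $v\in E_\nu(p)$ its \emph{branches}. We end this section by showing that each unstable measure is flanked by two stable ones.
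\begin{prop}\label{prop-neigh}
Let $\eta\in\cU$. Then $\{\succ\eta\}$ has a least element $\eta^+$ and $\{\prec\eta\}$ has a greatest element $\eta^-$. Both belong to $\cS_0$.
\end{prop}
\begin{proof}
If $(p,v)$ is generic for $\eta$ and $s>0$, then $(p,v+se_0)$ is carried by $\{\succ\eta\}$ by Lemma~\ref{lema-comp}~(ii). So this set is not empty. Given $\nu,\nu'\succ\eta$, Lemma~\ref{lema-open} allows us to choose $(p,v)$ in $O^-_\nu\cap O^-_{\nu'}$. Then $v\lhd_pz$ and $v\lhd_pz'$ for some points $(p,z)$ and $(p,z')$ generic for $\nu$ and $\nu'$. For small $s>0$ the same relations hold with $v+se_0$ in place of $v$. By Lemma~\ref{lema-comp},
\begin{equation}\label{directed}
(p,v+se_0)\ \text{ is carried by }\ \{\succ\eta\}\cap\{\preceq\nu\}\cap\{\preceq\nu'\}\,.
\end{equation}
Thus any two elements of $\{\succ\eta\}$ have a common lower bound in it.
\par
Let $L_*$ be the infimum of $L$ on $\{\succ\eta\}$. Since $\lambda(\eta)\neq0$, Lemma~\ref{lema-neutral} gives $L_*>L(\eta)$. Take $\nu_1\succeq\nu_2\succeq\cdots$ in $\{\succ\eta\}$ with $L(\nu_k)\to L_*$, and assume, passing to a subsequence, that $\nu_k\to m\in\cM$. Limits of ordered joinings are ordered joinings. So there are ordered joinings of $\eta$ and $m$, and of $m$ and each $\nu_j$. Decomposing them, we see that $\widehat m$-almost every $\nu$ satisfies $\eta\preceq\nu\preceq\nu_j$ for all $j$. As $L(m)=L_*>L(\eta)$, one such measure, call it $\eta^+$, differs from $\eta$. It minimizes $L$ on $\{\succ\eta\}$. A common lower bound in this set of $\eta^+$ and any other element must then be $\eta^+$. So $\eta^+$ is the least element.
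\par
Now use~\eqref{directed} with $\nu=\nu'=\eta^+$. Both $(p,v+se_0)$ and $(p,z)$ are generic for $\eta^+$, and $v+se_0\lhd_pz$. A limit measure of this pair is an ordered joining of $\eta^+$ with itself, so it is concentrated on $\Diag$. Lemma~\ref{lema-pair}~(ii) gives $\lambda(\eta^+)\leq0$. If $\eta^+\notin\cS_0$, it would be a limit of strictly smaller measures, by Proposition~\ref{prop-versions}~(i). Some of them would lie in the open set $\{\succ\eta\}$, which is impossible. The argument for $\eta^-$ is symmetric.
\end{proof}

\section{Convergence, intermittency and thresholds over a compact base flow}\label{sec-main}\noindent
We can now classify the solutions, keeping the notation of the previous section. A \emph{Lipschitz hypersurface} of $X$ is a set $\{w+\psi(w)\,e_0\mid w\in\ker\ell\}$, where $\psi:\ker\ell\to\R$ is a Lipschitz map.
\begin{teor}\label{teor-main}
Assume {\rm(f1)} and {\rm(f2)}, and let $\mu$ be an ergodic measure on $P$. There is an invariant Borel set $P_\mu$ with $\mu(P_\mu)=1$ such that, for every $p\in P_\mu$ and every $z\in X$, exactly one of the following holds.
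\begin{itemize}
\item[(a)] {\rm Convergence.} There are $\nu\in\cS$ and $v\in E_\nu(p)$ such that $u(t,p,z)-u(t,p,v)$ tends to $0$ in density. In particular $(p,z)$ is generic for $\nu$. If $\lambda(\nu)<0$, then $v$ can be chosen so that
\[
\limsup_{t\to\infty}\frac1t\ln\|u(t,p,z)-u(t,p,v)\|\leq\lambda(\nu)\,.
\]
\item[(b)] {\rm Intermittency.} There are $\nu_1\prec\nu_2$ in $\cS_0$, with $\lambda(\nu_1)=\lambda(\nu_2)=0$ and no element of $\cE$ strictly between them, such that $(p,z)$ is carried by $\{\nu_1,\nu_2\}$ and charges both measures. There are $v_i\in E_{\nu_i}(p)$ with $v_1\lhd_pz\lhd_pv_2$ such that
\[
\min_{i=1,2}\|u(t,p,z)-u(t,p,v_i)\|\to0\quad\text{in density}.
\]
\item[(c)] {\rm Threshold.} The point $(p,z)$ is carried by $\cU$. There are $\nu_1\prec\nu_2$ in $\cS_0$ and $v_i\in E_{\nu_i}(p)$ with $v_1\lhd_pz\lhd_pv_2$ such that every $z'$ with $v_1\lhd_pz'\lhd_pz$ satisfies {\rm(a)} with $\nu=\nu_1$, and every $z'$ with $z\lhd_pz'\lhd_pv_2$ satisfies {\rm(a)} with $\nu=\nu_2$.
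\end{itemize}
For each $p\in P_\mu$ the set of thresholds is nowhere dense in $X$, is contained in countably many Lipschitz hypersurfaces, and meets each totally ordered subset of $X$ in at most countably many points.
\end{teor}
\begin{proof}
We first choose $P_\mu$. By Proposition~\ref{prop-neigh}, $\cU$ is the union of the countably many classes
\[
\cU(\nu_1,\nu_2)=\{\eta\in\cU\mid\eta^-=\nu_1,\;\eta^+=\nu_2\}\,,\quad\nu_1,\nu_2\in\cS_0\,.
\]
They are Borel sets by Lemma~\ref{lema-open}. Indeed, $\eta^+=\nu_2$ means that $\eta\prec\nu_2$ and that no $\nu\in\cS_0$ satisfies $\eta\prec\nu\prec\nu_2$, and similarly for $\eta^-$. Enlarge $\cS_0$ to a countable set $\cE_0$ by adding, for all $\nu_1,\nu_2\in\cS_0$, one element of $\cU(\nu_1,\nu_2)$ and one element of $\{\succ\nu_1\}\cap\{\prec\nu_2\}$, whenever these sets are not empty.
\par
For $\nu\in\cS_0$ put $\alpha_\nu=\varepsilon_\nu=\delta/3$ if $\lambda(\nu)=0$, and $\alpha_\nu=-2\varepsilon_\nu=\lambda(\nu)/2$ if $\lambda(\nu)<0$. Let $W_\nu$ be the set of $(p,z)\in P_1\times X$ such that $\|z-v\|<r(\varepsilon_\nu)$ for some $v\in E_\nu(p)$ with $(p,v)\in G(\alpha_\nu)$. It is a Borel set with open sections, and $\nu(W_\nu)>0$ by Lemma~\ref{lema-local}~(i). We define $P_\mu$ as the intersection of $P_1$, the full sets of Lemma~\ref{lema-visit}~(ii) for all the $W_\nu$, and the full sets of Proposition~\ref{prop-barrier} and its symmetric version for all $\eta\in\cE_0$.
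\par
Fix $p\in P_\mu$ and $z\in X$. As $p$ is generic for $\mu$, the point $(p,z)$ is carried by $\cE$. The three alternatives clearly exclude one another. We proceed in five steps.
\par\smallskip
\emph{Step 1. If $(p,z)$ charges $\cS\setminus\cS_0$, then {\rm(a)} holds.} Among the countably many sets $\{\succ\eta\}$ and $\{\prec\eta\}$ with $\eta\in\cS_0$, take those which are not charged. Their union is not charged, so some $\nu\in\cS\setminus\cS_0$ lies outside it. The sets $\{\succ\nu_k^-\}$ and $\{\prec\nu_k^+\}$ contain $\nu$, and therefore all of them are charged. By Proposition~\ref{prop-barrier} there are $v_k^\pm\in E_{\nu_k^\pm}(p)$ with $v_k^-\lhd_pz\lhd_pv_k^+$. By Proposition~\ref{prop-versions}~(iii), some point $v$ of the finite set $E_\nu(p)$ satisfies $v_k^-\leq v$ for infinitely many $k$. For these $k$, \eqref{dL} gives
\[
\dd_p(v,z)\leq\dd_p(v_k^-,v)+\dd_p(v_k^-,v_k^+)\leq2\,\big(L(\nu_k^+)-L(\nu_k^-)\big)\,.
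\]
Hence $\dd_p(v,z)=0$. As $\lambda(\nu)=0$, this is (a).
\par\smallskip
\emph{Step 2. Let $(p,z)$ charge $\{\nu\}$, with $\nu\in\cS_0$. Then it is carried by $\{\succeq\nu\}$ or by $\{\preceq\nu\}$. If $\lambda(\nu)<0$, or if $(p,z)$ is carried by $\{\nu\}$, then {\rm(a)} holds.} Some limit measure gives positive mass to $W_\nu$. So $\tau_t(p,z)\in W_\nu\cap\K$ for some $t$. Write the corresponding point of $E_\nu(p{\cdot}t)$ as $u(t,p,v)$, with $v\in E_\nu(p)$, and put $\xi=(p,v,z)$.
\par
If $\lambda(\nu)<0$ or $D(\xi)=0$, Lemma~\ref{lema-local}~(ii) applied at $\xi{\cdot}t$ shows that the two solutions are asymptotic. Then $(p,z)$ is generic for $\nu$, and $\frac1s\ln c(s,\xi)\to\lambda(\nu)$ as $s\to\infty$. Now (a) follows from Proposition~\ref{prop-sep}~(iii). In the remaining case $\lambda(\nu)=0$, and $v\lhd_pz$ or $z\lhd_pv$. Lemma~\ref{lema-comp} then gives the first assertion. If besides $(p,z)$ is generic for $\nu$, then $\dd_p(v,z)=0$ by~\eqref{dL}.
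\par\smallskip
\emph{Step 3. If $(p,z)$ does not charge $\cU$, then {\rm(a)} or {\rm(b)} holds.} By Step~1 we may assume that $(p,z)$ is carried by $\cS_0$. As $\cS_0$ is countable, the point is carried by the set $\mathcal C$ of those elements of $\cS_0$ which it charges. By Step~2, each element of $\mathcal C$ is its least or its greatest element. If $\mathcal C$ is a singleton, (a) holds. Otherwise $\mathcal C=\{\nu_1,\nu_2\}$ with $\nu_1\prec\nu_2$, and both exponents are null, again by Step~2.
\par
Proposition~\ref{prop-barrier}, applied to $\nu_1$ and to $\nu_2$, provides $v_1$ and $v_2$. Suppose that some measure lies strictly between $\nu_1$ and $\nu_2$. Then so does some $\eta\in\cE_0$. Since $(p,z)$ charges $\{\succ\eta\}$, it is carried by $\{\succeq\eta\}$, and it cannot charge $\{\nu_1\}$. This is a contradiction.
\par
Finally, take a limit measure of $(p,v_1,z,v_2)$ for the semiflow of triples of solutions. Almost every ergodic component is concentrated on ordered triples and has marginals $\nu_1$, $\nu$, $\nu_2$, with $\nu\in\mathcal C$. By~\eqref{joinL}, the middle coordinate equals one of the other two almost surely. So the minimum in (b), as a function of the triple, has zero integral for every limit measure. This proves (b).
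\par\smallskip
\emph{Step 4. If $(p,z)$ charges $\cU$, then {\rm(c)} holds.} The point charges some class $\cA=\cU(\nu_1,\nu_2)$. By Proposition~\ref{prop-barrier} there are $v_i\in E_{\nu_i}(p)$ with $v_1\lhd_pz\lhd_pv_2$, and $(p,z)$ is carried by
\[
\mathcal I=\{\succeq\nu_1\}\cap\{\preceq\nu_2\}\,.
\]
If it also charges $\cU(\nu_1',\nu_2')$, some $\eta$ in this class lies in $\mathcal I$. Then $\nu_1\prec\eta\prec\nu_2$, so $\nu_1\preceq\nu_1'$ and $\nu_2'\preceq\nu_2$. Exchanging the roles of the two classes, we see that they coincide.
\par
By Step~1, $\cS\setminus\cS_0$ is not charged. Suppose that some $\nu\in\cS_0$ is charged, so that $\nu\in\mathcal I$. By Step~2 and symmetry, we may assume that $(p,z)$ is carried by $\{\succeq\nu\}$. Then $\nu\prec\eta$ for some $\eta\in\cA$. Hence $\nu\preceq\eta^-=\nu_1$, that is, $\nu=\nu_1$. Take $\eta_*\in\cA\cap\cE_0$. The point charges $\{\prec\eta_*\}$, which contains $\nu_1$. Since $\eta_*$ is unstable, Proposition~\ref{prop-barrier} shows that $(p,z)$ is carried by $\{\prec\eta_*\}=\{\preceq\nu_1\}$. This set is disjoint from the charged set $\cA$, a contradiction.
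\par
So $(p,z)$ is carried by $\cA$. Let $z\lhd_pz'\lhd_pv_2$. For every $\eta\in\cA$ we have $\{\succ\eta\}=\{\succeq\nu_2\}$. By Lemma~\ref{lema-comp}, $(p,z')$ is carried both by $\{\succeq\nu_2\}$ and by $\{\preceq\nu_2\}$. By Step~2 it satisfies (a) with $\nu=\nu_2$. The other side is symmetric.
\par\smallskip
\emph{Step 5. The set of thresholds.} If $z$ is a threshold, the open set $\{z'\mid z\lhd_pz'\lhd_pv_2\}$ contains no thresholds, and it contains $z+se_0$ for all small $s>0$. So the thresholds are nowhere dense.
\par
Fix a class $\cA$, and let $(p,z)$ and $(p,z')$ be carried by $\cA$. If $z\lhd_pz'$, Lemma~\ref{lema-comp}~(ii) would imply that $(p,z')$ is carried by $\{\succeq\nu_2\}$, which is disjoint from $\cA$. Therefore $D(\xi)=0$ for $\xi=(p,z,z')$. In particular, a totally ordered set contains at most one threshold of each class. Assume now that $z,z'\in X_R$, for an integer $R\geq r_*$, and write $z'-z=s\,e_0+w$ with $w\in\ker\ell$. Then $0=D(\xi)=s+\ell_\xi(w)$, so $|s|\leq K^2\ell(|w|)$, where $K$ depends only on $R$. Thus the thresholds of the class $\cA$ in $X_R$ form the graph of a Lipschitz function on a subset of $\ker\ell$. This function has a Lipschitz extension to $\ker\ell$. There are countably many pairs $(\cA,R)$, and the theorem is proved.
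\end{proof}
In particular, (a) or (b) holds on an open dense set of initial data, and at all but countably many points of each line in a positive direction. The next result shows that intermittency is a property of the pair of equilibria rather than of an individual solution.
\begin{teor}\label{teor-gap}
The set $P_\mu$ can be chosen with the following additional property. Suppose that {\rm(b)} holds with the pair $\nu_1\prec\nu_2$ for one point $(p,z)\in P_\mu\times X$. Let $p'\in P_\mu$, $v_i'\in E_{\nu_i}(p')$ and $v_1'\lhd_{p'}z'\lhd_{p'}v_2'$. Then $(p',z')$ satisfies {\rm(b)} with the same pair, and it has the same set of limit measures as $(p,z)$. In particular, for each $p\in P_\mu$ the intermittent initial data form an open set.
\end{teor}
\begin{proof}
Let $\Lambda(q,v)$ stand either for the upper limit or for the lower limit of $\frac1T\int_0^T\ell(u(t,q,v))\,dt$ as $T\to\infty$. It is a Borel function, constant along semiorbits, and $v\lhd_qw$ implies $\Lambda(q,v)\leq\Lambda(q,w)$. Put $\Lambda_\pm(q,v)=\lim_{s\downarrow0}\Lambda(q,v\pm se_0)$. Since $\lhd_q$ is open,
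\[
\Lambda_+(q,v)=\inf\{\Lambda(q,w)\mid v\lhd_qw\}\,,\qquad\Lambda_-(q,v)=\sup\{\Lambda(q,w)\mid w\lhd_qv\}\,.
\]
So $\Lambda_+$ is nonincreasing and $\Lambda_-$ is nondecreasing along semiorbits. For $\nu\in\cS_0$ they are $\nu$-almost everywhere equal to constants $\Lambda_\pm(\nu)$. Reducing $P_\mu$, we can assume that $\Lambda_\pm(q,v)=\Lambda_\pm(\nu)$ for all $q\in P_\mu$, $\nu\in\cS_0$ and $v\in E_\nu(q)$.
\par
The Borel sets $\{\Lambda_+<\Lambda_+(\nu)+1/j\}$ and $\{\Lambda_->\Lambda_-(\nu)-1/j\}$, $j\geq1$, have open sections and $\nu$-measure one. Reduce $P_\mu$ again, so that Lemma~\ref{lema-visit}~(ii) applies to all of them. The point $(p,z)$ charges $\nu_1$ and $\nu_2$, so its semiorbit visits these sets for both measures. As $\Lambda_-\leq\Lambda\leq\Lambda_+$, we obtain
\[
\Lambda_-(\nu_2)\leq\Lambda(p,z)\leq\Lambda_+(\nu_1)\leq\Lambda(p',z')\leq\Lambda_-(\nu_2)\,,
\]
where the last two inequalities come from $v_1'\lhd_{p'}z'\lhd_{p'}v_2'$. Hence the time averages of $\ell$ along the two semiorbits have the same upper and lower limits, and so the same interval of limit values. By Lemma~\ref{lema-comp}, $(p',z')$ is carried by $\{\succeq\nu_1\}\cap\{\preceq\nu_2\}=\{\nu_1,\nu_2\}$. A convex combination of $\nu_1$ and $\nu_2$ is determined by its value of $L$. So the two points have the same limit measures, and $(p',z')$ satisfies (b).
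\end{proof}
\begin{notas}\label{notas-main}
1. Theorem~\ref{teor-main} contains the classical results for~\eqref{pde}. Let $\mu$ be concentrated on a periodic orbit or a fixed point, with $p{\cdot}T=p$. The map $u(T,p,\cdot)$ permutes each set $E_\nu(p)$, so the branches are periodic with period at most $NT$, and $F=u(N!\,T,p,\cdot)$ fixes their initial points. In cases (a) and (b) the sequence $(F^n(z))$ accumulates at one such point $v$. If $D(p,v,z)=0$, it converges to $v$ by Lemma~\ref{lema-local}. If $v\lhd_pz$, then $F^n(z)\lhd_pz$ for some $n\geq1$, so $(F^{nj}(z))_j$ is eventually decreasing. The limit set of $(F^n(z))$ is then a cycle which contains $v$, that is, $\{v\}$. The case $z\lhd_pv$ is symmetric. Thus (b) does not occur and the convergence in (a) is the usual one, as in~\cite{pote92,hepo}.
\par
2. For $d\geq2$ one can have $n(\nu)>1$, because there are periodic equations with linearly stable subharmonic solutions (Dancer and Hess~\cite{dahe}). No simple description of the dynamics of the thresholds themselves can be expected either: see the realization results surveyed by Pol\'a\v{c}ik~\cite{pola02}.
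\par
3. Let the base be minimal and almost periodic, and let (a) hold with $n(\nu)=1$. Then $E_\nu(q)=\{b_\nu(q)\}$ almost everywhere. For continuous $b':P\to X$, the time average of $\|u(t,p,z)-b'(p{\cdot}t)\|$ equals $\int_P\|b_\nu-b'\|\,d\mu$, which can be made arbitrarily small. So the solution is almost periodic in the sense of Besicovitch on $[0,\infty)$.
\par
4. The equation has entered the proofs only through dissipativity, compactness, the continuous positive cocycle in~\eqref{secant} and Lemma~\ref{lema-focus}. The results therefore hold for other semiflows with these properties. An example is a family of $C^1$ cooperative systems of ODEs with positive off-diagonal derivatives, for which large cubes are positively invariant and absorbing.
\end{notas}
In dimension one the thresholds are as simple as the other solutions. The next result is an ergodic counterpart of the theorem of Shen and Yi~\cite{shyi95} that an omega-limit set contains at most two minimal sets. It rests on the same tool, the zero number.
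\begin{teor}\label{teor-1d}
Let $U=(0,1)$, with Neumann or Dirichlet boundary conditions. Then, for every $\nu\in\cE$, $\nu_p$ is a Dirac measure for almost every $p$. Besides, for almost every $p$ and every $z\in X$, the point $(p,z)$ is carried by a set with at most two elements.
\end{teor}
\begin{proof}
Let $\beta(w)=w(0)$ in the Neumann case and $\beta(w)=w'(0)$ in the Dirichlet case. It is continuous on $Q$, which is compact in $C^1(\bar U)$. By Angenent~\cite{ange}, a nontrivial solution of $w_t=w_{xx}+a(t,x)\,w$, $Bw=0$, with $a$ bounded, has only simple zeros in $[0,1]$ for all large $t$. So the difference $w(t)$ of two solutions of~\eqref{pde} either vanishes for large $t$, or $\beta(w(t))$ has a constant strict sign for large $t$.
\par
Put $H(\nu)=\int\beta(z)\,d\nu$. It follows that, for an ergodic joining of $\eta$ and $\nu$ which is not concentrated on $\Diag$, the function $\beta(z-v)$ has a constant strict sign almost everywhere. Then $H(\eta)\neq H(\nu)$. Apply this to the ergodic components of $\eta\otimes\nu$. For $\eta\neq\nu$ it shows that $H$ is injective on $\cE$. For $\eta=\nu$ it shows that $\nu\otimes\nu$ is concentrated on $\Diag$, so $\nu_p$ is almost surely a Dirac measure.
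\par
Take a countable set $\cE_1\subset\cE$ with $H(\cE_1)$ dense in $H(\cE)$. For almost every $p$, each $\eta\in\cE_1$ has a generic point $(p,v_\eta)$. Given $z\in X$, the function $\beta(u(t,p,z)-u(t,p,v_\eta))$ is eventually nonnegative or eventually nonpositive. Decomposing the limit measures of $(p,v_\eta,z)$, we see that $(p,z)$ is carried by $\{H\geq H(\eta)\}$ or by $\{H\leq H(\eta)\}$. So it is carried by the intersection of these countably many sets. If this intersection had three elements, some $H(\eta)$ with $\eta\in\cE_1$ would lie strictly between two of their values, which is impossible.
\end{proof}
We close the section by returning to the problems in~\cite{obsa}, for which $0$ is a solution. There $\lambda(\mu\times\delta_0)$ is the principal Lyapunov exponent of the linear part with respect to $\mu$.
\begin{prop}\label{prop-zero}
Assume that $f(p,x,0)\equiv0$ and $\lambda(\mu\times\delta_0)>0$, and let $\nu=(\mu\times\delta_0)^+$. Then, for almost every $p$, $E_\nu(p)$ consists of one point $b_0(p)>0$, and $u(t,p,z)-b_0(p{\cdot}t)$ tends to $0$ in density whenever $0<z\leq b_0(p)$.
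\end{prop}
\begin{proof}
Since $\mu\times\delta_0\prec\nu$, for almost every $p\in P_\mu$ all the points $v\in E_\nu(p)$ satisfy $v>0$. If $0\lhd_pz\lhd_pv$, then $(p,z)$ is generic for $\nu$ by Lemma~\ref{lema-comp}, and $\dd_p(z,v)=0$ by~\eqref{dL}. For $z=se_0$ with $s>0$ small this applies to all $v\in E_\nu(p)$ at once. So $\dd_p$ vanishes on $E_\nu(p)\times E_\nu(p)$. Birkhoff's theorem gives $\int\ell(|z-v|)\,d(\nu\otimes\nu)=0$, that is, $n(\nu)=1$. The convergence has already been proved.
\end{proof}
The point $(p,b_0(p))$ lies on a bounded entire orbit, and thus in the global attractor. So the sections of the attractor are nontrivial almost everywhere, without the H\"older condition in Theorem~5.9~(ii) of~\cite{obsa}. No sublinearity is needed for the convergence, and the remaining solutions are described by Theorem~\ref{teor-main}.

\section{Some illustrative examples}\label{sec-examples}\noindent
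The three examples below show that Theorem~\ref{teor-main} cannot be strengthened in the obvious ways. All of them have Neumann boundary conditions and use the function
\[
g(y)=-\sign(y)\,\big(\max(|y|-1,0)\big)^3.
\]
For $a\in C(P)$ we write $A(t,p)=\int_0^ta(p{\cdot}s)\,ds$. The mechanism in the first example is the familiar one of a compactified cylinder flow; see Bonifant and Milnor~\cite{bomi} for a discrete version. The point is that it can be realized over any aperiodic base.
\begin{eje}\label{eje-inter}
{\it Intermittency over every aperiodic ergodic base\/}. Let $\mu$ be an ergodic measure which is not concentrated on a periodic orbit or a fixed point. We claim that for each $\varepsilon>0$ there is an $F\in C(P)$, with $|F|\leq1$ and with a continuous derivative $F'$ along the flow, such that $|F'|\leq\varepsilon$ and each of the sets
\[
\{F>3/4\}\,,\qquad\{|F|<1/4\}\,,\qquad\{F<-3/4\}
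\]
has measure greater than $1/4$. By the Rokhlin lemma for aperiodic flows (Lind~\cite{lind}), there are flow towers of arbitrary height and of measure arbitrarily close to one. Let $F_0$ take the values $-1$, $0$ and $1$ on the three thirds of such a tower, and the value $0$ outside. Put $J=2/\varepsilon$. If the tower is high and large enough, $\frac1J\int_0^JF_0(p{\cdot}s)\,ds=F_0(p)$ outside a set of small measure. It suffices to take $F(p)=\frac1J\int_0^J\widetilde F(p{\cdot}s)\,ds$, for a continuous $\widetilde F$ with $|\widetilde F|\leq1$ which is close to $F_0$ in $L^1(\mu)$.
\par
Set $T_0=1$. Given $T_{k-1}$, let $F_k$ be as above for $\varepsilon=20^{-k}/T_{k-1}$. By Birkhoff's theorem choose $T_k\geq T_{k-1}+1$ so that, outside a set of measure $1/8$, the orbit of $p$ spends at least one fifth of $[0,T_k]$, and also of $[-T_k,0]$, in each of the sets $\{\pm F_k>3/4\}$. Define $a=\sum_{k\geq1}10^kF_k'\in C(P)$, so that
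\[
A(t,p)=\sum_{k\geq1}10^k\big(F_k(p{\cdot}t)-F_k(p)\big)\,.
\]
For $|t|\leq T_k$, the terms after the $k$th add up to at most $1$ in absolute value, and those before it to at most $\frac29\,10^k$. Consider the points $p$ outside the exceptional set which satisfy $|F_k(p)|<1/4$. They form a set $Z_k$ with $\mu(Z_k)\geq1/8$. For $p\in Z_k$, each of the inequalities $\pm A(t,p)\geq\frac14\,10^k-1$ holds on at least one fifth of $[0,T_k]$ and of $[-T_k,0]$. The set $Z$ of points lying in infinitely many $Z_k$ has measure at least $1/8$.
\par
Now take $f(p,x,y)=a(p)\,(1-y^2)+g(y)$. It has the solutions $\pm1$ and $\tanh(s+A(t,p))$, $s\in\R$. A solution with $\|z\|<1$ lies between two of the latter. So, for $p\in Z\cap P_\mu$, the point $(p,z)$ charges both $\mu\times\delta_{-1}$ and $\mu\times\delta_1$. Hence (a) fails on the whole open unit ball. Then (c) fails there too, and (b) holds. By Theorem~\ref{teor-gap} the same is true for almost every $p$. In view of Remark~\ref{notas-main}.1, \emph{intermittency occurs for some equation over $(P,\mu)$ if and only if $\mu$ is aperiodic\/}.
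\end{eje}
\begin{eje}\label{eje-density}
{\it A linear-dissipative family with convergence in density but no convergence\/}. Keep the previous map $a$ and take $f(p,x,y)=a(p)\,y+g(y)$. The points $p$ with $\sup_{t\leq0}A(t,p)=\sup_{t\geq0}A(t,p)=\infty$ form an invariant set which contains $Z$, so it has measure one. Since $y\,g(y)\leq0$,
\[
\|u(t,p{\cdot}(-t),z)\|\leq e^{-A(-t,p)}\,\|z\|\,,\quad t\geq0\,.
\]
By~\eqref{equiv}, $\cE=\{\mu\times\delta_0\}$. So for almost every $p$ all the solutions tend to $0$ in density. However, no solution with $z>0$ tends to $0$. Otherwise it would eventually solve the linear equation, and its spatial mean would be a positive multiple of the unbounded function $e^{A(t,p)}$.
\end{eje}
\begin{eje}\label{eje-null}
{\it An exceptional point in a minimal almost periodic base\/}. Put $t_1=1$, $T_k=2^k(k+1)\,t_k$ and $t_{k+1}=2^kT_k$. Let $P$ be the inverse limit of the circles $\R/T_k\Z$, with the translation flow, which is minimal and almost periodic. Let $\mu$ be its Haar measure and $p_0$ its zero. Take $C^1$ functions $\chi_k:\R/T_k\Z\to[0,1]$ which equal $1$ on $[t_k,kt_k]$, vanish outside $(0,(k+1)\,t_k)$ and satisfy $|\chi_k'|\leq2/t_k$. We regard them as functions on $P$. For a sequence $(c_k)$ dense in $[0,1]$ define
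\[
a=-\sum_{k\geq1}c_k\,\chi_k'\in C(P)\,,\qquad b_k=\exp\Big(-\sum_{j<k}c_j\,\chi_j\Big),\qquad b_\infty=\lim_{k\to\infty}b_k\,.
\]
As $\mu(\{\chi_j\neq0\})\leq2^{-j}$, we have $0<b_\infty\leq1$ almost everywhere.
\par
Let $f(p,x,y)=a(p)\,y+g(y)$, and let $z$ have norm less than $1$ and spatial mean $\bar z\neq0$. Then $u(t,p_0,z)=b_\infty(p_0{\cdot}t)\,S(t)\,z$, because this function stays in the zone where the equation is linear. Uniformly for $t\in[t_k,kt_k]$, it equals $\bar z\,e^{-c_k}\,b_k(p_0{\cdot}t)+o(1)$ as $k\to\infty$. For $i<k$, the functions $b_k(p_0{\cdot}t)$ and $b_i(p_0{\cdot}t)$ differ on a fraction at most $2^{1-i}$ of $[0,kt_k]$, and $b_i$ is continuous on $P$. Take a subsequence with $c_k\to c$. By unique ergodicity, the empirical measures of $(p_0,z)$ on $[0,kt_k]$ converge to the lift of $\mu$ to the graph of $\bar z\,e^{-c}\,b_\infty$. These lifts are ergodic, and they are different for different $c\in[0,1]$. So, over $p_0$, an open set of initial data has a continuum of ergodic limit measures, and $p_0$ cannot belong to $P_\mu$.
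\end{eje}

\end{document}
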